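\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}

\begin{document}
\title{A positive formula for the equivariant Riemann-Roch character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group and let $M$ be a compact connected $G$-Hamiltonian manifold with Kostant line bundle $\CL$. We do not assume that $M$ is K\"ahler. Let $m(\lambda,k)$ be the multiplicities of $RR_G(M,\CL^k)$. For $k$ large, we determine exactly the pairs $(\lambda,k)$ with $m(\lambda,k)\neq 0$. They are the elements of a finitely generated monoid, which is read off at the vertices of the moment polytope. We determine $m(\lambda,k)$ up to a bounded factor, uniformly up to the boundary of the polytope. We deduce that $m(\lambda,k)$ is a finite sum, without signs, of translated partition functions. Thus, as for a toric manifold, the multiplicities count lattice points in polytopes.
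\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group. Choose a maximal torus, with weight lattice $\Lambda\subset\ft^*$, and a closed Weyl chamber $\ft^*_+$. Let $(M,\Omega)$ be a compact connected symplectic manifold of dimension $2d>0$, with a Hamiltonian action of $G$, moment map $\Phi$ and Kostant line bundle $\CL$. We write
$$RR_G(M,\CL^k)=\sum_{\lambda}m(\lambda,k)V_\lambda,$$
where $V_\lambda$ is irreducible with highest weight $\lambda$. We call $k$ the level of $s=(\lambda,k)$. The set $\Delta=\Phi(M)\cap\ft^*_+$ is a convex polytope (\cite{At}, \cite{GS}, \cite{Ki}).

\medskip
{\em For a toric manifold, $m(\lambda,k)$ is $1$ at the lattice points of $k\Delta$ and $0$ elsewhere. For a projective manifold and $k$ large, $m$ is the Hilbert function of the algebra of highest weight vectors in $\bigoplus_kH^0(M,\CL^k)$. This algebra is a finitely generated domain. So its degrees form a finitely generated monoid {\rm(\cite{Mu}, \cite{Br})}, and a basis of monomials expresses $m$ as a number of lattice points.}
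\medskip

A general Hamiltonian manifold has no such algebra, and the known formulae for $m$ involve cancellations. The fixed point formula gives an alternating sum of partition functions (see \cite{GLS}). Meinrenken-Sjamaar \cite{MS} express $m(\lambda,k)$ as the Riemann-Roch number of a reduced space, and deduce that $m$ is piecewise quasi-polynomial and supported in the cone over $\Delta$. For a torus, Vergne \cite{Ve} proved the expansion
\begin{equation}\label{vergne}
\sum_\lambda m(\lambda,k)\,\delta_{\lambda/k}\sim k^d\sum_{n\geq 0}k^{-n}DH_n,
\end{equation}
where the distributions $DH_n$ come from the graded Todd class (see \cite{LPV} for other groups). It is also known that $m(\lambda,k)\geq0$ for $k$ large (\cite{BU}, \cite{MM}). These results do not say which $V_\lambda$ occur, or how large $m(\lambda,k)$ is near the boundary of $k\Delta$, or whether it counts anything. We answer these three questions for all $k\geq k_0$, with $k_0$ independent of $\lambda$.

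First, the isotropy representations at a point over a vertex $v$ of $\Delta$ define a finitely generated monoid $S_v\subset\Lambda\times\Z$. We prove (Theorem \ref{support}) that
$$m(\lambda,k)\neq0\iff(\lambda,k)\in S_v\ \text{ for every vertex }v.$$
This is an integral form of the convexity theorem.

\medskip
{\em Example: If $G$ is a torus, let $\alpha_{v,1},\dots,\alpha_{v,d}$ be the weights of the cotangent space at a fixed point over $v$. For $k$ large, the set of weights of $RR_G(M,\CL^k)$ is exactly
$$\bigcap_v\big(kv+\N\alpha_{v,1}+\dots+\N\alpha_{v,d}\big).$$}

Second, let $2d(F)$ be the dimension of the reduced spaces over the rational interior points of a face $F$ of $\Delta$, and put $d(\emptyset)=0$. Choose linear forms $\ell_j\geq0$ defining the facets of the cone over $\Delta$. Given $s$, order them so that $\ell_1(s)\leq\ell_2(s)\leq\cdots$, and let $F_j$ be the face $\ell_1=\dots=\ell_j=0$, with $F_0=\Delta$. We prove (Theorem \ref{size}) that every nonzero multiplicity $m(s)$ lies between two fixed positive multiples of
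\begin{equation}\label{w}
w(s)=\prod_j\big(1+\ell_j(s)\big)^{d(F_{j-1})-d(F_j)}.
\end{equation}
For a torus with connected stabilizers, this gives a pointwise form of (\ref{vergne}). The small parameter is the inverse of the distance from $\lambda$ to the boundary of $k\Delta$.

Our main result (Theorem \ref{main}) is that there are finitely many vectors $b_j$, $g_{j,i}$ in $\Lambda\times\Z$, of positive level, such that
$$m(s)=\sum_j\#\Big\{a\in\N^{n_j}:\ b_j+\sum_i a_ig_{j,i}=s\Big\}\qquad(k\geq k_0).$$
In particular, the left side of (\ref{vergne}) is always a sum over the lattice points of finitely many simplices, each point having weight $1$.

The proofs use two known tools. One is the algebraic local model of a Hamiltonian manifold, which Sjamaar \cite{Sj} and Knop (\cite{Kn1}, \cite{Kn2}) used for convexity and for multiplicity free spaces. The other is the spectral gap of Guillemin-Uribe \cite{GU}. We use the gap to move highest weight vectors between $M$ and projective compactifications of its local models, in both directions. For a torus acting linearly on a projective space, Theorem \ref{support} is a known description of large sumsets (\cite{Kh}, \cite{GrS}). Our constant $k_0$ is not effective, and the vectors $b_j,g_{j,i}$ are not canonical. We do not treat noncompact $M$.

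The letters $c,C$ denote positive constants, and $A\asymp B$ means $cB\leq A\leq CB$.

\section{Graded algebras}

Let $S$ be a finitely generated submonoid of a lattice. For each facet of the cone generated by $S$, fix an integral linear form $\ell\geq0$ defining it. For a face $F$, put $S[F]=S+\Z(S\cap F)$. For a point $p$ of the cone, put $S[p]=S[F]$, where $F$ is the smallest face containing $p$. The elements of $S$ lying in the largest linear subspace of the cone are invertible in $S$.

\begin{lemma}\label{monoid}
Let $\ell_F$ be the sum of the forms $\ell$ vanishing on $F$. There is $C$ such that an element $s$ of $S[F]$ lies in $S$ as soon as $\ell(s)\geq C(1+\ell_F(s))$ for all the other forms $\ell$.

In particular, if $s_n\in S[p]$, $k_n\to\infty$ and $s_n/k_n\to p$, then $s_n\in S$ for $n$ large.
\end{lemma}

\begin{proof}
Write $s=s_0+u$, where $u\in\Z(S\cap F)$ and $s_0$ is a sum of generators not in $F$. This sum has at most $\ell_F(s)$ terms. There is $u_0\in S\cap F$ with $u_0+(F\cap\Z(S\cap F))\subset S$ (see \cite{Kh}). If $C$ is large, all the forms $\ell$ are nonnegative at $u-u_0$. Thus $u\in S$.
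\end{proof}

Let $R=\bigoplus R_s$ be a finitely generated domain graded by a lattice, with $R_0=\C$. Assume that the cone of $S(R)=\{s:R_s\neq0\}$ contains no line. For a face $F$, let $K_F$ be the field of the fractions $f/f'$ with $f,f'\in R_s$ and $s\in F$. Let $d(F)$ be its transcendence degree over $\C$, and define $w$ by (\ref{w}). Let $F(\tau)$ be the face defined by the forms $\ell$ such that $1+\ell(s)<\tau$. Then
\begin{equation}\label{logw}
\log w(s)=\int_1^\infty d(F(\tau))\frac{d\tau}{\tau}.
\end{equation}

\begin{lemma}\label{hilbert}
We have $\dim R_s\asymp w(s)$ for $s\in S(R)$.
\end{lemma}

\begin{proof}
Choose homogeneous generators $f_i$, of degrees $g_i\neq 0$. A Gr\"obner basis of the relations gives a basis of $R$ made of monomials. It is a finite disjoint union of sets $\{f\prod_{i\in\sigma}f_i^{a_i}:a\in\N^\sigma\}$, and for each of them the $f_i$, $i\in\sigma$, are algebraically independent.

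In degree $s$ we have $a_i<b_i$, where $b_i=1+\min\{\ell(s):\ell(g_i)>0\}$. Going through $\sigma$ by decreasing $b_i$, extract a basis $(g_i)_{i\in\beta}$ of the span of $(g_i)_{i\in\sigma}$. There are at most $\prod_{i\in\sigma\setminus\beta}b_i$ monomials of degree $s$ in our set. Now $b_i\geq\tau$ exactly when $g_i\in F(\tau)$. So the number of $i\in\sigma\setminus\beta$ with $b_i\geq\tau$ is the number of independent linear relations among the $g_i\in F(\tau)$, $i\in\sigma$. These relations give algebraically independent elements of $K_{F(\tau)}$. Hence this number is at most $d(F(\tau))$, and (\ref{logw}) gives the upper bound.

It is enough to prove the lower bound along a subsequence of any given sequence in $S(R)$. We may thus assume that the order $\ell_1(s)\leq\dots\leq\ell_p(s)$ is fixed, that $\ell_1(s),\dots,\ell_q(s)$ are bounded, and that the others tend to $\infty$.

For $q\leq j<p$, choose a transcendence basis $(z_{j,i})_i$ of $K_{F_j}$ over $K_{F_{j+1}}$. Let $h_j\in R$ be the product of the denominators, and let $p_j\in F_j$ be its degree. Put $n_j=\lfloor c\,\ell_{j+1}(s)\rfloor$ and $s'=s-\sum n_jp_j$. Since $\ell_i(p_j)=0$ for $i\leq j$, we have $\ell_i(s')\geq\ell_i(s)/2$ if $c$ is small. Moreover $s'\in S(R)[F_q]$, and $\ell_{F_q}(s')$ is bounded, since $\ell_{F_q}\leq C(\ell_1+\dots+\ell_q)$ on the cone. By Lemma \ref{monoid}, there is eventually a nonzero $f\in R_{s'}$. The elements
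$$f\prod_j\Big(h_j^{n_j}\prod_iz_{j,i}^{a_{j,i}}\Big),\qquad 0\leq a_{j,i}\leq n_j,$$
are linearly independent in $R_s$. There are at least $c'w(s)$ of them.
\end{proof}

\section{Low energy states}

In this section we allow a slightly more general family of line bundles. Fix $N\geq1$. For $k=qN+r$ with $0\leq r<N$, let $\CL_k=A^q\otimes E_r$. Here $A$ is a Kostant bundle for $(N\Omega,N\Phi)$, and $E_r$ is an equivariant Hermitian line bundle with an invariant connection. We write $m(\lambda,k)$ for the multiplicities of $RR_G(M,\CL_k)$.

Choose an invariant almost complex structure $J$ compatible with $\Omega$. Consider the operator $\Box_k=\nabla^*\nabla-kd$ on sections of $\CL_k$. We use the following theorem (\cite{GU}, \cite{BU}; \cite[Theorem 1.1 and Corollary 1.2]{MM}). It remains true after tensoring with a fixed vector bundle.

\medskip
{\em The spectrum of $\Box_k$ is contained in $[-C,C]\cup[2k-C,\infty)$. For $k$ large, the kernel of the Dolbeault-Dirac operator $D_k$ has no odd part. Its dimension is that of the sum $\CH_k$ of the eigenspaces of $\Box_k$ with eigenvalues in $[-C,C]$.}
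\medskip

Let $P$ be the orthogonal projector on $\CH_k$. For $k$ large, the gap gives
\begin{equation}\label{proj}
\|\nabla u\|^2\leq\big(d+\tfrac1{20}\big)k\|u\|^2\ \Longrightarrow\ \|u-Pu\|\leq\tfrac14\|u\|.
\end{equation}

Let us check that $\CH_k\simeq RR_G(M,\CL_k)$ as representations. Let $u=\sum u_j$ be a unit vector of $\ker D_k$, with $u_j$ of type $(0,j)$. The Lichnerowicz formula, written with a connection preserving the type, gives
$$\sum_j\big(\|\nabla u_j\|^2-kd\|u_j\|^2\big)+2k\sum_jj\|u_j\|^2=O(\sqrt k).$$
Each term of the first sum is at least $-C$. Hence $\|u_0\|\to1$ and (\ref{proj}) applies to $u_0$. The equivariant map $u\mapsto Pu_0$ is thus injective, and the dimensions agree.

For $s=(\lambda,k)$, let $\Gamma(s)$ be the space of highest weight vectors of weight $\lambda$ in $C^\infty(M,\CL_k)$. It is stable under $P$ and under multiplication by invariant functions, and $m(s)=\dim(\Gamma(s)\cap\CH_k)$.

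We need two elementary facts. By Kostant's formula, an element $Y\in\g$ acts on sections as a covariant derivative, plus $ik\langle\Phi,Y\rangle$, plus a bounded term. On the other hand, $\|Yu-i\langle\lambda,Y\rangle u\|^2\leq C|\lambda|\,\|u\|^2$ for $u\in\Gamma(s)$. Therefore, if $0\neq u\in\Gamma(s)$ and $\|\nabla u\|^2\leq Ck\|u\|^2$, then
\begin{equation}\label{conc}
|\lambda|=O(k),\qquad\|(\Phi-\lambda/k)u\|=O(k^{-1/2})\|u\|.
\end{equation}
Next, for a real function $\chi$, we have $\langle\Box_k(\chi u),\chi u\rangle=\mathrm{Re}\langle\Box_ku,\chi^2u\rangle+\|u\,d\chi\|^2$. Therefore, for $\chi$ fixed, if $\|\Box_ku\|\leq C\|u\|$ and $\|\chi u\|\geq c\|u\|$, then
\begin{equation}\label{cut}
\|\nabla(\chi u)\|^2\leq(kd+O(1))\|\chi u\|^2.
\end{equation}
All cut-off functions $\chi$ below are invariant, with values in $[0,1]$.

\begin{definition}
Let $s_n=(\lambda_n,k_n)$ with $k_n\to\infty$, and let $\nu_n>0$. We say that the orbit $Gx$ \emph{carries $\nu_n$ states} along $s_n$ if the following holds. For every invariant neighborhood $U$ of $Gx$ and every $\epsilon>0$, there is $c>0$ such that, for $n$ large, $\Gamma(s_n)$ has a subspace of dimension at least $c\nu_n$ whose elements are supported in $U$ and satisfy $\|\nabla u\|^2\leq(d+\epsilon)k_n\|u\|^2$.
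\end{definition}

\begin{proposition}\label{states}
{\rm(a)} This property does not depend on $J$. Hence it depends only on $\Omega$, $\Phi$ and the equivariant Hermitian bundles with connection $\CL_k$ near $Gx$.

{\rm(b)} If an orbit carries $\nu_n$ states, then $m(s_n)\geq c\nu_n$ for $n$ large.

{\rm(c)} Assume $m(s_n)>0$. Along a subsequence, $\lambda_n/k_n$ tends to a point $\xi\in\Delta$, and the orbit of some $x\in\Phi^{-1}(\xi)$ carries $m(s_n)$ states.
\end{proposition}

\begin{proof}
(a) The invariant compatible structures form a path connected space, and they have the same volume form. So it suffices to pass from $J$ to $J'$ when $\|\nabla u\|^2_{J'}\leq(1+\frac1{50d})\|\nabla u\|_J^2$ for all $u$. Given $U$, choose $\chi$ supported in $U$ and equal to $1$ on an invariant neighborhood $U'$ of $Gx$. Take the subspaces $W_n$ given for $J$, $U'$ and a small $\epsilon$. Then (\ref{proj}) applies to $u\in W_n$ and to the projector $P'$ of $J'$. Since $\chi u=u$, we get
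$$\|\chi P'u\|\geq\tfrac34\|u\|\geq\tfrac34\|P'u\|.$$
So $\chi P'W_n$ has the same dimension as $W_n$, and by (\ref{cut}) it has the required property for $J'$.

(b) This follows from (\ref{proj}).

(c) Let $(u_i)$ be an orthonormal basis of $\Gamma(s_n)\cap\CH_{k_n}$. By (\ref{conc}), along a subsequence, $\lambda_n/k_n$ has a limit $\xi$ and the densities $m(s_n)^{-1}\sum|u_i|^2$ tend to a probability measure on $\Phi^{-1}(\xi)$. Choose $x$ in its support. If $\chi=1$ near $Gx$, the trace of the form $\|\chi u\|^2$ on $\Gamma(s_n)\cap\CH_{k_n}$ is eventually at least $2c\,m(s_n)$, for some $c>0$. Its eigenvalues lie in $[0,1]$, so at least $c\,m(s_n)$ of them are $\geq c$. Apply (\ref{cut}) to the sum of the corresponding eigenspaces.
\end{proof}

\section{Local models}

We return to $\CL_k=\CL^k$. Let $x\in M$ with $\xi=\Phi(x)\in\ft^*_+$. The stabilizer $H=G_x$ is contained in $G_\xi$. It acts on the line $\CL_x$ and on the symplectic slice
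$$V=(T_xGx)^\Omega/\big(T_xGx\cap(T_xGx)^\Omega\big).$$
Give $V$ an invariant compatible complex structure, and let $\C[V]$ be its algebra of polynomial functions.

\begin{definition}
We denote by $S_x$ the set of $(\lambda,k)\in\Lambda\times\Z$, with $\lambda$ dominant for $G_\xi$, such that
$$\mathrm{Hom}_H\big(V_\lambda^{G_\xi},\ \CL_x^k\otimes\C[V]\big)\neq0.$$
\end{definition}

Consider the smooth affine variety $Y=G_\xi^\C\times_{H^\C}V$, and the line bundle $L$ on $Y$ associated to $\CL_x$. By Frobenius reciprocity, $S_x$ is the set of degrees of the highest weight vectors of $\bigoplus_{k\in\Z}H^0(Y,L^k)$. So $S_x$ is a finitely generated monoid.

Let $\Lambda_x\subset S_x$ be the group of the pairs $t=(\lambda,k)$ such that $\lambda$ is a character of $G_\xi$ whose restriction to $H$ is $\CL_x^k$. Such a pair defines a nowhere vanishing section $e_t$ of $L^k$, of weight $\lambda$. This section is invariant under the action of $\C^*$ by dilations of $V$. The real span of $\Lambda_x$ consists of the $(\eta,k)$ with $\eta\in\g_\xi^*$ central and $\eta|_\h=k\xi|_\h$. It contains $(\xi,1)$.

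\begin{proposition}\label{model}
There are a connected projective manifold $X$ with a Hamiltonian K\"ahler action of $G\times U(1)$, holomorphic line bundles $\CL_k$ on $X$ as in Section 3, and a point $x'\in X$, with the following properties.

{\rm(a)} Invariant neighborhoods of $Gx\subset M$ and $Gx'\subset X$ are isomorphic, together with $\Omega$, $\Phi$ and the equivariant Hermitian bundles with connection $\CL^k$, $\CL_k$.

{\rm(b)} The space $\bigoplus_{k\geq0}H^0(X,\CL_k)$ is a finitely generated domain, and the products $\CL_k\otimes\CL_N\to\CL_{k+N}$ are isometries. Its algebra $R$ of highest weight vectors satisfies $S(R)[(\xi,1)]=S_x$.

{\rm(c)} If $\varphi$ is the moment map of $U(1)$, then $\{\Phi=\xi,\ \varphi=0\}=G_\xi x'$. For $t=(\lambda,k)\in\Lambda_x$ with $k>0$ and $\lambda/k$ close to $\xi$, the space $R_t$ contains a nonzero $U(1)$-invariant element $e_t$.
\end{proposition}

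\begin{proof}
Embed $Y$ as a closed subvariety of a representation of $G_\xi^\C\times\C^*$, take the projective closure, and resolve equivariantly its singularities at infinity. We get a smooth compactification $\overline Y$ whose boundary is the support of an effective ample divisor $D$. Extend $L$ to an equivariant line bundle on $\overline Y$. Let $\sigma$ be the invariant section of $\mathcal O(D)$ with divisor $D$. Choose a positive metric on $\mathcal O(D)$ invariant under $G_\xi\times U(1)$, with moment map $\mu:\overline Y\to\g_\xi^*$.

On the closed orbit $Z=G_\xi^\C/H^\C$ of $Y$, the function $|\sigma|$ attains its maximum at a zero $y_0$ of $\mu$. The stabilizer of $y_0$ in $G_\xi$ is a maximal compact subgroup of its complex stabilizer. After moving $y_0$ by $G_\xi$, we may assume that it is $H$, acting by $V$ on the normal space to $Z$ and by $\CL_x$ on $L$. Near $G_\xi y_0$, the Hamiltonian manifold $Z$ is isomorphic to $T^*(G_\xi/H)$. So every small central $\eta$ vanishing on $\h$ is the moment of a point $y_\eta\in Z$ with stabilizer $H$, symplectic slice $V$ and fiber $\CL_x$.

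Fix a small rational $\epsilon>0$. Then choose $t_0=(N\xi_0,N)\in\Lambda_x$, with $N\epsilon$ a positive integer and $\xi_0$ very close to $\xi$. Regard $e=e_{t_0}$ as a rational section of $L^N$ on $\overline Y$, and put
$$B=\epsilon D-\tfrac1N\mathrm{div}(e),\qquad L_k=L^k(\lfloor kB\rfloor).$$
Then $L_{qN+r}=L_N^q\otimes L_r$, and $e$ is a section of $L_N$ with divisor $N\epsilon D$. Give $L_N$ the metric for which $|e|=|\sigma|^{N\epsilon}$. Its moment map is $N(\xi_0+\epsilon\mu)$. On $Y$, the $N$-th root of this metric is a metric on $L$. Put $x'=y_\eta$ with $\eta=(\xi-\xi_0)/\epsilon$. For $0<r<N$, give $L_r$ an invariant metric equal to that of $L^r$ near $G_\xi x'$.

Let $X=G\times_{G_\xi}\overline Y$ and $\CL_k=G\times_{G_\xi}L_k$. These are holomorphic bundles over the flag manifold $G/G_\xi=G\xi$. Since $\xi_0+\epsilon\mu$ takes its values near $\xi$, the curvature of $\CL_N$ is positive in the horizontal as well as in the vertical directions. The resulting K\"ahler structure on $X$ has moment map $[g,y]\mapsto g(\xi_0+\epsilon\mu(y))$.

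The points $x$ and $x'$ have the same moment, stabilizer and symplectic slice. By the Marle-Guillemin-Sternberg normal form, their orbits have isomorphic tubular neighborhoods. There the two Kostant bundles differ by a flat bundle with zero moment and trivial action of $H$ on the fiber at $x$. Such a bundle has an invariant parallel unit section. This proves (a).

The algebra in (b) is finitely generated because $\CL_N$ is ample, and so is $R$. By the Borel-Weil theorem, $R$ is the algebra of $G_\xi$-highest weight vectors of $\bigoplus_{k\geq 0} H^0(\overline Y,L_k)$. Indeed these vectors have $\lambda/k$ near $\xi$, so $\lambda$ is dominant for $G$. Inverting $e$ removes the boundary, hence $S_x=S(R)+\Z t_0$.

For $t=(\lambda,k)\in\Lambda_x$, the divisor $\mathrm{div}(e_t)+kB$ is linear in $t$. It equals $k\epsilon D+O(|\lambda-k\xi_0|)$, with a constant independent of $\epsilon$ and $\xi_0$. Thus, if $\xi_0$ is close enough to $\xi$, we have $e_t\in R$ whenever $k>0$ and $\lambda/k$ lies in a certain ball containing $\xi$ and $\xi_0$. So $t_0$ lies in the smallest face containing $(\xi,1)$, and $S_x\subset S(R)[(\xi,1)]$. Conversely, $(\xi,1)$ lies in a linear subspace of the cone of $S_x$. So the elements of $S(R)$ in this face are invertible in $S_x$. This proves (b) and the second part of (c).

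Finally, $\Phi^{-1}(\xi)$ is contained in $\overline Y$. Near $G_\xi x'$ in $\overline Y$, the function $\varphi$ vanishes only on $Z$, because all the normal weights of $U(1)$ are equal. In $Z$, the fiber $\Phi=\xi$ is locally the orbit $G_\xi x'$. So this orbit is open and closed in $\{\Phi=\xi,\varphi=0\}$, which is connected \cite{Ki}.
\end{proof}

The map $M\to\Delta$ sending $x$ to $G\Phi(x)\cap\ft^*_+$ is open, and the sets $\Phi^{-1}(\xi)$ are connected (\cite{Ki}, \cite{Sj}, \cite{Kn1}). The same holds for $X$. So $\Delta$ and the moment polytope $\Delta_X$ of $X$ coincide near $\xi$.

The cone of $S(R)$ is the cone over $\Delta_X$. For $\eta\in\Delta_X$ rational, the reduced space $X_\eta$ is homeomorphic to $\mathrm{Proj}\bigoplus_nR_{n(\eta,1)}$ (\cite{Mu}, \cite{Br}, \cite{Sj}). If $\eta$ is interior to the face $F$, the function field of this variety is $K_F$, by Lemma \ref{monoid}. For $\eta$ near $\xi$, the spaces $M_\eta$ and $X_\eta$ have a nonempty open set in common, and each has a connected dense open stratum \cite{SL}. Hence they have the same dimension.

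It follows that the integers $d(F)$ of the introduction are well defined. For the faces through $\xi$, they are those of the algebra $R$. When $s/k$ is near $(\xi,1)$, the forms $\ell$ not vanishing at $(\xi,1)$ satisfy $\ell(s)\asymp k$. So the functions $w$ of $M$ and of $R$ are comparable there.

\begin{proposition}\label{local}
Assume $k_n\to\infty$ and $s_n/k_n\to(\xi,1)$.

{\rm(a)} If $s_n\in S_x$, then $Gx$ carries $w(s_n)$ states.

{\rm(b)} If $Gx$ carries $\nu_n$ states, then $s_n\in S_x$ and $\nu_n\leq Cw(s_n)$ for $n$ large.
\end{proposition}

\begin{proof}
By Proposition \ref{states}(a), we may work in $X$, where the multiplicity is $\dim R_{s_n}$ for $n$ large. Then (b) follows from Proposition \ref{states}(b) and Lemma \ref{hilbert}.

For (a), fix a small $\delta>0$. Choose $t_n\in\Lambda_x$ at bounded distance from $(1-\delta)k_n(\xi,1)$. By Lemma \ref{monoid}, $s_n-t_n\in S(R)$ for $n$ large. The forms $\ell$ vanishing at $(\xi,1)$ vanish on $\Lambda_x$, and the others are $\asymp k_n$ at $s_n-t_n$. By Lemma \ref{hilbert}, the subspace
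$$W_n=e_{t_n}R_{s_n-t_n}\subset R_{s_n}$$
has dimension at least $c_\delta w(s_n)$.

A holomorphic section satisfies $\|\Box_ku\|\leq C\|u\|$, by the Bochner-Kodaira formula. As $R$ is finitely generated, the weights of $U(1)$ on $W_n$ are bounded by $C\delta k_n$, with $C$ independent of $\delta$. For a unit vector $u\in W_n$, (\ref{conc}) and Kostant's formula give
$$\|(\Phi-\xi)u\|=o(1),\qquad\|\varphi u\|\leq C\delta+o(1).$$
Let $\chi$ be equal to $1$ near $Gx'$. By Proposition \ref{model}(c), $|\Phi-\xi|+|\varphi|$ has a positive lower bound where $\chi\neq1$. So $\|\chi u\|\geq\frac12$ if $\delta$ is small enough, and (\ref{cut}) applies to $\chi W_n$.
\end{proof}

We now compare the monoids at nearby points.

\begin{proposition}\label{nearby}
If $y\in M$ is close to $x$ and $\eta=\Phi(y)\in\ft^*_+$, then $S_y=S_x[(\eta,1)]$.
\end{proposition}

\begin{proof}
Regard $y$ as a point of $X$. We have to show that $S_y=S(R)[(\eta,1)]$. Let $X'$ be the model of Proposition \ref{model} at $y$, with algebra $R'$. Choose an invariant neighborhood $U$ of $Gy$ in $X$ which is identified with open subsets of $M$ and of $X'$.

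Choose $t_n\in\Lambda_y$, of level $k_n\to\infty$ divisible by $N$, with $t_n/k_n\to(\eta,1)$. By Proposition \ref{local}(a) at $y$, there are unit vectors $u_n\in\Gamma(t_n)$ on $X$, supported in a fixed compact subset of $U$, to which (\ref{proj}) applies. Here $P$ is the Bergman projector. Its kernel is $O(k^{-\infty})$ away from the diagonal \cite{DLM}. So $Pu_n$ has norm at least $\frac34$ and tends uniformly to $0$ outside $U$. Fixing a large $n$, we obtain $t\in\Lambda_y$ and $h\in R_t$ such that $|h|$ attains its maximum only in $U$.

Let $f\in R_s$ be nonzero. As $j\to\infty$, the normalized densities $|fh^j|^2$ concentrate on the set where $|h|$ is maximal. Choose $y'\in U$ in the support of a limit measure. By (\ref{cut}), $Gy'$ carries one state along a subsequence of $s+jt$. The same is then true in $X'$. So $s+jt\in S(R')\subset S_y$ for some $j$. Since $-t\in S_y$, we get $S(R)\subset S_y$.

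The cone of $S_y$ is the tangent cone at $(\eta,1)$ of the cone over $\Delta$. So the elements of $S(R)$ in the smallest face $F$ containing $(\eta,1)$ are invertible in $S_y$. Thus $S(R)[F]\subset S_y$.

Conversely, let $s\in S_y$. Choose $t_n\in\Z(S(R)\cap F)$ at bounded distance from $n(\eta,1)$. Then $s+t_n\in S_y$, so $Gy$ carries a state along $s+t_n$. Proposition \ref{states}(b), applied in $X$, gives $s+t_n\in S(R)$ for $n$ large.
\end{proof}

Let $F^\circ$ be the relative interior of a face $F$ of $\Delta$. By Proposition \ref{nearby}, $S_x$ is locally constant on the connected set $\Phi^{-1}(F^\circ)$. We denote its value by $S_F$. Since $M\to\Delta$ is open, the same proposition gives
\begin{equation}\label{faces}
S_{F'}=S_F[(\eta,1)]\qquad\text{for }F\subset F',\ \eta\in F'^\circ.
\end{equation}

\section{The support and the size of the multiplicities}

Let $S$ be the set of elements of level $k\geq0$ in $\bigcap_vS_v$, where $v$ runs over the vertices of $\Delta$. By Gordan's lemma, $S$ is a finitely generated monoid. Its cone is the cone over $\Delta$.

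\begin{theorem}\label{support}
There is $k_0$ such that, for all $k\geq k_0$ and all dominant $\lambda$, the multiplicity $m(\lambda,k)$ is positive if $(\lambda,k)\in S$, and zero otherwise.
\end{theorem}

\begin{theorem}\label{size}
We have $m(s)\asymp w(s)$ for $s\in S$ of level $k\geq k_0$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{support} and \ref{size}]
We know that $m\geq0$ for $k$ large. At each level, $S$ and the support of $m$ are finite. Arguing by contradiction, it is enough to verify the assertions along a subsequence of any sequence $s_n$ with $k_n\to\infty$.

Assume $s_n\in S$. We may assume that $\lambda_n/k_n\to\xi\in F^\circ$. If $v$ is a vertex of $F$, then $S_v\subset S_F$ by (\ref{faces}). Propositions \ref{local}(a) and \ref{states}(b) give $m(s_n)\geq c\,w(s_n)$ for $n$ large.

Assume $m(s_n)>0$. By Proposition \ref{states}(c), we may assume that $\lambda_n/k_n\to\xi\in F^\circ$ and that an orbit over $\xi$ carries $m(s_n)$ states. By Proposition \ref{local}(b), $s_n\in S_F$ and $m(s_n)\leq Cw(s_n)$ for $n$ large. Let $v$ be any vertex of $\Delta$. Let $\eta$ be the midpoint of $v$ and $\xi$, and let $F'$ be the face with $\eta\in F'^\circ$. The cone of $S_v$ contains the line through $(v,1)$, so (\ref{faces}) gives
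$$S_F\subset S_{F'}=S_v[(\eta,1)]=S_v[(\xi,1)].$$
By Lemma \ref{monoid}, $s_n\in S_v$ for $n$ large. Thus $s_n\in S$.
\end{proof}

A lower bound on $k$ is necessary. For the trivial action on a surface of genus $g$ with $\CL$ of degree $1$, we have $m(0,k)=k+1-g$.

Assume now that $G$ is a torus of dimension $r\geq1$, acting effectively and with connected stabilizers. Let $\mathfrak c\subset\Delta$ be a convex open set of regular values. By \cite{Ve}, the distributions $DH_n$ are polynomial functions on $\mathfrak c$, and
$$m(\lambda,k)=\sum_{n=0}^{d-r}k^{d-r-n}DH_n(\lambda/k)\qquad(\lambda/k\in\mathfrak c).$$
The $n$-th term is a homogeneous polynomial of degree $d-r-n$ in $(\lambda,k)$.

\begin{corollary}
Under these assumptions, for $k\geq k_0$, every point of $\Lambda\cap k\Delta$ is a weight of $RR_G(M,\CL^k)$. If $\lambda/k\in\mathfrak c$ and $\rho$ is the distance from $\lambda$ to the boundary of $k\Delta$, then
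$$\big|k^{d-r-n}DH_n(\lambda/k)\big|\leq C(1+\rho)^{-n}\,m(\lambda,k).$$
\end{corollary}

\begin{proof}
As the stabilizers are connected, any linearly independent set of weights at a fixed point is part of a basis of $\Lambda$. By Carath\'eodory's theorem, $S_v$ contains all the lattice points of its cone. This gives the first assertion.

Let $f$ be the polynomial equal to $m$ on the cone over $\mathfrak c$. Any real point $s$ of this cone is at bounded distance from a lattice translate of $\{0,\dots,d-r\}^{r+1}$ lying in the cone, at levels $\geq k_0$. By Theorem \ref{size} and Lagrange interpolation, $|f(s)|\leq Cw(s)$ at all real points of the cone.

Put $\tau=1+\min_j\ell_j(s)$, so that $\tau\asymp1+\rho$. Since $d(\Delta)=d-r$, we have $w(is/\tau)\leq C\tau^{r-d}w(s)$ for $1\leq i\leq d-r+1$. Inverting a Vandermonde matrix, we see that each homogeneous component of $f$ is at most $C\tau^{r-d}w(s)$ in absolute value at $s/\tau$. We conclude by homogeneity and Theorem \ref{size}.
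\end{proof}

\section{The positive formula}

The group $G$ is again any compact connected Lie group.

\begin{theorem}\label{main}
There are finitely many elements $b_j$ and $g_{j,1},\dots,g_{j,n_j}$ of $\Lambda\times\Z$, of positive level and lying in the cone over $\Delta$, such that
$$\sum_{k\geq k_0}\sum_\lambda m(\lambda,k)\,e^{(\lambda,k)}=\sum_j\frac{e^{b_j}}{(1-e^{g_{j,1}})\cdots(1-e^{g_{j,n_j}})}.$$
One can take $n_j\leq\dim\Delta+d(\Delta)+1$.
\end{theorem}

Positivity of a piecewise quasi-polynomial function is not enough for our argument. We need the two-sided estimate of Theorem \ref{size}.

A subset of a lattice is called simple if it has the form $b+\N g_1+\dots+\N g_r$, with linearly independent $g_i$. We use the coefficients $a\in\N^r$ as coordinates on it. Finite unions of simple sets are called semilinear. They include the finitely generated monoids, and the sets defined by a rational linear inequality or by a congruence. They are stable under Boolean operations, and each is a finite \emph{disjoint} union of simple sets \cite{ES}. The next lemma is in the spirit of Handelman's theorem \cite{Ha} on positive polynomials.

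\begin{lemma}\label{positive}
Let $f$ be a polynomial with rational coefficients, taking integer values on $\N^r$. Assume that $f\asymp w$ on $\N^r$, where $w$ is a product of affine functions which are $\geq1$ on $\N^r$. Then $\N^r$ is a finite disjoint union of simple sets, in the coordinates of which $f$ has nonnegative integer coefficients.
\end{lemma}

\begin{proof}
Put $z_i=a_i+1$ and $z_{r+1}=1$. Splitting $\N^r$ according to the order of the coordinates, it suffices to treat a semilinear subset of the region $z_1\geq\dots\geq z_r\geq1$. On this region each factor of $w$ is comparable to some $z_i$. So $f\asymp z^e$ for some $e\in\N^r$.

Write $f=\sum c_\alpha z^\alpha$. The quotient $f/z^e$ is a Laurent polynomial in the ratios $z_i/z_{i+1}$. It is bounded when these ratios are arbitrary positive integers, so no positive power of them occurs. This means that $\alpha_1+\dots+\alpha_i\leq e_1+\dots+e_i$ for all $i$, whenever $c_\alpha\neq0$. We can therefore write
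$$z^e=y_1\cdots y_D,\qquad z^\alpha=x_1\cdots x_D,$$
where each pair $(y_\nu,x_\nu)$ is of the form $(z_i,z_j)$ with $i\leq j\leq r+1$.

Fix a small rational $\epsilon>0$. Cut our set into finitely many semilinear cells, on each of which every ratio $z_j/z_i$, $i\leq j$, stays in an interval $[\rho,\rho+\epsilon]$ with $\rho\in[0,1]$ rational. On a cell, the affine functions $p_\nu=(x_\nu-\rho_\nu y_\nu)/\epsilon$ and $q_\nu=y_\nu-p_\nu$ are nonnegative, and
$$y_\nu=p_\nu+q_\nu,\qquad x_\nu=(\rho_\nu+\epsilon)p_\nu+\rho_\nu q_\nu.$$
Call a polynomial good if it is a combination, with nonnegative rational coefficients, of products of rational affine functions which are nonnegative on the cell. Expanding the products, we see that
$$z^\alpha-\Big(\prod_\nu\rho_\nu\Big)z^e\qquad\text{and}\qquad\Big(\prod_\nu(\rho_\nu+\epsilon)\Big)z^e-z^\alpha$$
are good. Use the first when $c_\alpha>0$ and the second when $c_\alpha<0$. We find that $f-\kappa z^e$ is good, where the rational number $\kappa$ differs by $O(\epsilon)$ from the value of $f/z^e$ at any point of the cell. As $f/z^e\geq c$, we have $\kappa>0$ if $\epsilon$ is small. So $f$ is good.

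Now divide each cell into simple sets. An affine function which is nonnegative on a simple set has nonnegative coefficients in its coordinates. So $f$ has nonnegative rational coefficients there. Let $Q$ be a common denominator, and divide again according to the residues of the coordinates modulo $Q$. The nonconstant coefficients become integers. The constant term is a value of $f$, so it is an integer as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite{MS} (see also \cite{LPV}), the cone over $\Delta$ is a finite union of rational polyhedral cones on each of which $m$ is quasi-polynomial for $k\geq1$. By Theorem \ref{support}, the support of $m$ at levels $\geq k_0$ is semilinear. Divide it into simple sets on which $m$ is a polynomial and the order of the $\ell_j(s)$ is fixed. On each of them, $w$ is a product of $d(\Delta)$ affine functions $\geq1$. By Theorem \ref{size}, $m$ has degree at most $d(\Delta)$ there, and Lemma \ref{positive} applies.

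We are reduced to a simple set $b+\sum_{i=1}^r\N g_i$, with $r\leq\dim\Delta+1$, on which $m$ has nonnegative integer coefficients. The $g_i$ are nonzero elements of the cone over $\Delta$, so their levels are positive. Each monomial is a combination, with nonnegative integer coefficients, of the products $\prod_i\binom{a_i}{e_i}$. Finally
$$\sum_{a\in\N^r}\prod_i\binom{a_i}{e_i}\,e^{b+\sum a_ig_i}=\frac{e^{b+\sum e_ig_i}}{\prod_i(1-e^{g_i})^{e_i+1}}.\qedhere$$
\end{proof}

Let us illustrate the theorem with a variant of Karshon's example \cite{Ka}. On the torus $\mathbb R^4/\Z^4$, put $\sigma_{ij}=2\pi\,dx_i\wedge dx_j$. The forms
$$\Omega_t=(1-2t)(\sigma_{12}+\sigma_{34})+t\,\sigma_{14}+(1-t)\,\sigma_{23},\qquad 0\leq t\leq1,$$
are symplectic. They are the reduced forms of a circle action on a bundle $M$ of $2$-spheres over this torus, with $\Delta=[0,1]$. For $0\leq j\leq k$, we have
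$$m(j,k)=j^2-j(k-j)+(k-j)^2.$$
The density $DH_0(t)=1-3t+3t^2$ is not log-concave. So it does not come from a single convex body, nor from a projective variety \cite{Ok}. However, the support of $m$ is covered by the two simple sets
$$(j,k)=a(1,2)+b(1,1),\qquad(j,k)=a(1,2)+b(0,1),$$
which meet along $b=0$. On each of them,
$$m=a^2+ab+b^2=2\binom a2+a+ab+b+2\binom b2.$$

\begin{thebibliography}{99}
\bibitem{At} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982).
\bibitem{BU} D. Borthwick, A. Uribe, \emph{Almost complex structures and geometric quantization}, Math. Res. Lett. 3 (1996).
\bibitem{Br} M. Brion, \emph{Sur l'image de l'application moment}, Lecture Notes in Math. 1296, Springer, 1987.
\bibitem{DLM} X. Dai, K. Liu, X. Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. 72 (2006).
\bibitem{ES} S. Eilenberg, M. P. Sch\"utzenberger, \emph{Rational sets in commutative monoids}, J. Algebra 13 (1969).
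\bibitem{GrS} A. Granville, G. Shakan, \emph{The Frobenius postage stamp problem, and beyond}, Acta Math. Hungar. 161 (2020).
\bibitem{GLS} V. Guillemin, E. Lerman, S. Sternberg, \emph{Symplectic fibrations and multiplicity diagrams}, Cambridge University Press, 1996.
\bibitem{GS} V. Guillemin, S. Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. 67 (1982).
\bibitem{GU} V. Guillemin, A. Uribe, \emph{The Laplace operator on the $n$-th tensor power of a line bundle: eigenvalues which are uniformly bounded in $n$}, Asymptotic Anal. 1 (1988).
\bibitem{Ha} D. Handelman, \emph{Representing polynomials by positive linear functions on compact convex polyhedra}, Pacific J. Math. 132 (1988).
\bibitem{Ka} Y. Karshon, \emph{Example of a non-log-concave Duistermaat-Heckman measure}, Math. Res. Lett. 3 (1996).
\bibitem{Kh} A. G. Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and sums of finite sets}, Funct. Anal. Appl. 26 (1992).
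\bibitem{Ki} F. Kirwan, \emph{Convexity properties of the moment mapping, III}, Invent. Math. 77 (1984).
\bibitem{Kn1} F. Knop, \emph{Convexity of Hamiltonian manifolds}, J. Lie Theory 12 (2002).
\bibitem{Kn2} F. Knop, \emph{Automorphisms of multiplicity free Hamiltonian manifolds}, J. Amer. Math. Soc. 24 (2011).
\bibitem{LPV} Y. Loizides, P.-E. Paradan, M. Vergne, \emph{Semi-classical analysis of piecewise quasi-polynomial functions and applications to geometric quantization}, Indag. Math. 32 (2021).
\bibitem{MM} X. Ma, G. Marinescu, \emph{The $\mathrm{spin}^c$ Dirac operator on high tensor powers of a line bundle}, Math. Z. 240 (2002).
\bibitem{MS} E. Meinrenken, R. Sjamaar, \emph{Singular reduction and quantization}, Topology 38 (1999).
\bibitem{Mu} D. Mumford, appendix to L. Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. 106 (1984).
\bibitem{Ok} A. Okounkov, \emph{Brunn-Minkowski inequality for multiplicities}, Invent. Math. 125 (1996).
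\bibitem{Sj} R. Sjamaar, \emph{Convexity properties of the moment mapping re-examined}, Adv. Math. 138 (1998).
\bibitem{SL} R. Sjamaar, E. Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. 134 (1991).
\bibitem{Ve} M. Vergne, \emph{The equivariant Riemann-Roch theorem and the graded Todd class}, C. R. Math. Acad. Sci. Paris 355 (2017).
\end{thebibliography}

\end{document}
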